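\documentclass[USenglish,envcountsame]{llncs}

\usepackage{amsmath,amssymb}
\usepackage[unicode=true,colorlinks=true]{hyperref}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\usepackage{enumitem}
\usepackage{cite}

\newcommand{\gt}{\ensuremath{\bar\theta}}
\newcommand{\pn}{\ensuremath{\operatorname{pn}}}
\newcommand{\arb}{\ensuremath{\operatorname{a}}}
\newcommand{\mad}{\ensuremath{\operatorname{mad}}}
\newcommand{\calP}{\ensuremath{\mathcal{P}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\title{Graphs of Arboricity Two Have\\ Bounded Geometric Thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
 We prove that every union of two forests has a straight-line drawing whose edges split into seven crossing-free layers.
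 Thus graphs of arboricity two have bounded geometric thickness, which answers a question raised by Dujmovi\'c and Wood in 2007.
 The best previous bound for such graphs on $n$ vertices was $O(\log n)$.

 We also determine exactly how far a bound on the density keeps the geometric thickness bounded.
 Graphs of maximum average degree at most $4$ have geometric thickness at most $11$, whereas for every $\delta>0$ the graphs of maximum average degree at most $4+\delta$ have unbounded geometric thickness.
 The upper bounds start from the partitions into star forests by which Merker and Ueckerdt bound union page numbers.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A \emph{straight-line drawing} of a finite simple graph $G=(V,E)$ maps the vertices to distinct points of the plane, no three of them collinear, and each edge to the segment between its endpoints.
Two edges \emph{cross} if they share an interior point.
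A \emph{geometric embedding} of $G$ is a pair $(\Gamma,\calP)$, where $\Gamma$ is a straight-line drawing and $\calP$ is a partition of $E$ into \emph{layers}, such that
\begin{equation}
 \text{no two edges in the same layer cross in } \Gamma. \label{eq:non-crossing}
\end{equation}
The \emph{geometric thickness} $\gt(G)$ is the least number of layers in a geometric embedding of $G$.
Restricting the vertices to convex position gives the page number $\pn(G)$, so $\gt(G)\leq\pn(G)$.

Geometric thickness goes back to Kainen~\cite{Kai-73} and to Dillencourt, Eppstein, and Hirschberg~\cite{DEH-00}.
Since every layer is planar, graphs of small geometric thickness are sparse, and much of the literature asks to what extent the converse holds~\cite{Epp-04,DEK-04,BMW-06,DW-07,Dun-11,JRRS-23}.
Sparsity is measured by the \emph{arboricity} $\arb(G)$, the least number of forests that partition $E$, or more finely by the \emph{maximum average degree} $\mad(G)$, the largest value of $2|E(H)|/|V(H)|$ over all non-empty subgraphs $H$.
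Forests have geometric thickness at most $1$, and Eppstein~\cite{Epp-04} showed that graphs of arboricity $3$ have unbounded geometric thickness.
Dujmovi\'c and Wood~\cite[Sect.~10]{DW-07} asked about the remaining case of arboricity $2$.

The present paper settles this case (Sections~\ref{sec:stars} and~\ref{sec:two-forests}) and locates the threshold in terms of maximum average degree (Section~\ref{sec:density}).
Section~\ref{sec:conclusions} collects some open problems.
We first explain the approach, and then state the results in Section~\ref{subsec:results}.

\medskip
\noindent
\textbf{Star Forests.}\;
Merker and Ueckerdt~\cite{MU-19} relax the page number to the \emph{union page number} $\pn_u(G)$, which forbids crossings only within a connected component of a page.
They prove $\pn_u(G)\leq\mad(G)+2$.
The reason is that sparse graphs split into few star forests, and a star has no crossing wherever its vertices are placed.
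In particular, their argument leaves the order of the vertices entirely free.
In convex position the crossings between different stars cannot be avoided, as graphs of arboricity $2$ have unbounded page number~\cite{Epp-01}.

In the plane there is a second coordinate with which to remove these crossings.
We split one forest into four star forests and put the stars of each on distinct parallel lines.
The vector $y$ of all $y$-coordinates remains free, apart from being generic, and the vector of $x$-coordinates becomes an affine function $X(y)$.
The main step is to choose $y$ so that the other forest needs only three layers, although every change of $y$ also moves the vertices sideways.

\medskip
\noindent
\textbf{Related Techniques.}\;
Devoting one coordinate to each of two graphs is the idea behind the simultaneous embedding of two paths by Brass et al.~\cite{BCD-07}, and it also underlies~\cite{DEK-04,Dun-11}.
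Jain, Ricci, Rollin, and Schulz~\cite{JRRS-23} draw $2$-degenerate graphs with edges close to prescribed slopes and resolve overlaps by small perturbations.
Our drawings share these two features.
However, their construction places each vertex after its two predecessors, and a union of two forests need not have such an order.
We instead solve for all positions at once, as in the theory of parallel redrawings~\cite{Whi-96}, but with a non-linear system.

\subsection{Our Contribution}
\label{subsec:results}

Duncan~\cite{Dun-11} proved $\gt(G)=O(\log n)$ for all $n$-vertex graphs $G$ of arboricity $2$.
For the subclass of $2$-degenerate graphs, Jain et al.~\cite{JRRS-23} showed that four layers always suffice and that three are sometimes necessary.
We obtain a constant bound for the whole class, which contains for instance all Laman graphs.

\begin{theorem}\label{thm:arboricity}
 Every graph $G$ with $\arb(G)\leq 2$ satisfies $\gt(G)\leq 7$.
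\end{theorem}

Graphs of arboricity $2$ have $\mad(G)<4$.
Graphs of maximum degree $4$ have $\mad(G)\leq 4$, and they have geometric thickness at most $2$ by a result of Duncan, Eppstein, and Kobourov~\cite{DEK-04}.
For a constant bound, the density condition alone is enough.

\begin{theorem}\label{thm:mad}
 Every graph $G$ with $\mad(G)\leq 4$ satisfies $\gt(G)\leq 11$.
\end{theorem}

In both theorems every layer is a forest, so the same bounds hold for the geometric arboricity defined in~\cite{DW-07}.

On the negative side, geometric thickness is unbounded for $9$-regular graphs~\cite{BMW-06} and for Eppstein's graphs~\cite{Epp-04}, whose average degree tends to $6$.
By thinning out the latter, we show that the density bound in Theorem~\ref{thm:mad} is best possible.

\begin{theorem}\label{thm:lower}
 For every $\delta>0$ and every integer $k \geq 2$ there is a graph $G$ with $\mad(G)\leq 4+\delta$ such that every straight-line drawing of $G$ has $k$ pairwise crossing edges.
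 In particular, $\gt(G)\geq k$.
\end{theorem}

\begin{corollary}\label{cor:threshold}
 For a real number $d \geq 0$, the graphs $G$ with $\mad(G)\leq d$ have bounded geometric thickness if and only if $d\leq 4$.
\end{corollary}

\section{Star Forests on Parallel Lines}
\label{sec:stars}

It is convenient to allow degenerate drawings.
A \emph{placement} is any map $V\to\R^2$.
We identify an edge with the closed segment between its endpoints, which may be a single point.
A set of edges is \emph{separated} if any two of its edges without a common vertex are disjoint.
This property survives all sufficiently small perturbations, and a separated set in a straight-line drawing has no crossing.
So in order to prove $\gt(G)\leq k$, it suffices to find a placement and a partition of $E$ into $k$ separated sets.

A forest is \emph{rooted} if each of its trees has a distinguished root.
Every vertex counts as its own ancestor and descendant.
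For $U\subseteq V$ let $\one_U\in\R^V$ be the indicator vector of $U$.

Let $X\colon\R^V\to\R^V$ be an affine map with linear part $A$.
Each $y\in\R^V$ defines the placement $\Gamma_X(y)$ that puts $v$ at the point $(X_v(y),y_v)$.
We say that $X$ is \emph{suitable} for a forest $F$ on $V$ if for every edge $zw$ of $F$, either $X_z-X_w$ is a non-zero constant or
\begin{equation}
 (A\one_{\{z,w\}})_z\neq(A\one_{\{z,w\}})_w. \label{eq:turn}
\end{equation}
Condition~\eqref{eq:turn} says that if we raise $z$ and $w$ at the same speed, then they move sideways at different speeds.

\begin{lemma}\label{lem:stars}
 Let $F_1$ and $F_2$ be edge-disjoint rooted forests on $V$, and let distinct real numbers $a_r$ be given for the roots $r$ of $F_2$.
 Then there are an affine map $X\colon\R^V\to\R^V$ and a partition of $E(F_2)$ into four star forests such that
 \begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
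  \item $X_r(y)=a_r$ for all $y$ and all roots $r$ of $F_2$,
  \item for all $y$ outside a finite union of hyperplanes, each of the four star forests is separated in $\Gamma_X(y)$, and
  \item $X$ is suitable for $F_1$.
 \end{enumerate}
\end{lemma}
\begin{proof}
 In this proof, trees, paths, roots, and parents refer to $F_2$.
 For distinct vertices $z,w$ in the same tree, let $e(z,w)$ be the first edge of the path from $z$ to $w$.
 For $z,w$ in different trees, let $e(z,w)$ be the parent edge of $z$, and leave it undefined if $z$ is a root.

 Define an auxiliary graph $H$ on the vertex set $E(F_2)$ with two kinds of edges.
 First, join the parent edge of each vertex to each of its child edges.
 Second, for every $zw\in E(F_1)$ join $e(z,w)$ and $e(w,z)$ if both are defined.
 These two are distinct because $zw\notin E(F_2)$.

 Consider a set $S$ of $m\geq1$ edges of $F_2$, and suppose that $H[S]$ has $j$ edges of the first kind.
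 Then exactly $j$ edges in $S$ have a parent end that is the child end of an edge in $S$.
 Hence the edges in $S$ have at most $2m-j$ endpoints in total.
 Every edge of the second kind in $H[S]$ comes from an edge of the forest $F_1$ between two of these endpoints.
 Therefore
 \[
  |E(H[S])|\leq j+(2m-j-1)<2m,
 \]
 and $H[S]$ has a vertex of degree at most $3$.
 It follows that $H$ has a proper coloring $s\colon E(F_2)\to\{1,2,3,4\}$.
 By the edges of the first kind, each color class is a star forest.
 We define
 \[
  X_r(y)=a_r \quad\text{and}\quad X_v(y)=X_u(y)+s(uv)\,(y_v-y_u)
 \]
 for every root $r$ and every vertex $v$ with parent $u$.
 This gives (i).

 For (ii), fix a color $i$.
 The values $y_r$ at the roots and the differences $\Delta_{uv}=y_v-y_u$ between children $v$ and their parents $u$ form a coordinate system of $\R^V$.
 If $P_v$ denotes the path from $v$ to its root $r$, then
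 \[
  f_v(y):=X_v(y)-i\,y_v=a_r-i\,y_r+\sum_{e\in P_v}(s(e)-i)\,\Delta_e .
 \]
 All vertices of a star of color $i$ have the same function $f_v$.
 Let $v$ and $w$ belong to different stars of color $i$.
 If they are in different trees, then $f_v-f_w$ depends on $y_r$.
 Otherwise the path from $v$ to $w$ has an edge $e$ with $s(e)\neq i$, and $f_v-f_w$ depends on $\Delta_e$.
 So for $y$ outside a hyperplane, the two stars lie on distinct parallel lines.
 As any two edges of one star have a common vertex, (ii) follows.

 For (iii), let $zw\in E(F_1)$.
 Summing along the path from $z$ to $w$, or along $P_z$ and $P_w$ if there is no such path, we get
 \[
  (A\one_{\{z,w\}})_z-(A\one_{\{z,w\}})_w=s(e(z,w))-s(e(w,z)),
 \]
 where an undefined term counts as $0$.
 By the edges of the second kind, this is non-zero unless both terms are undefined.
 In that case $z$ and $w$ are roots, and $X_z-X_w=a_z-a_w$ is a non-zero constant.
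\end{proof}

\section{Graphs with Arboricity Two}
\label{sec:two-forests}

This section contains the proof of Theorem~\ref{thm:arboricity}.
Our main tool draws a forest in three layers when the $x$-coordinates are dictated by a suitable map.

\begin{lemma}\label{lem:forest}
 Let $F$ be a rooted forest on $V$ with a linear order on its roots, and let $X\colon\R^V\to\R^V$ be an affine map that is suitable for $F$.
 Then there is a vector $y\in\R^V$, strictly increasing along the given order of the roots, such that $E(F)$ can be partitioned into three sets that are separated in $\Gamma_X(y)$.
\end{lemma}

We start with a placement in which every edge rises from the parent to the child with slope $\eps$ or $-\eps$, or has length zero.
Edges of equal slope may overlap, and whole subtrees may collapse to a point.
We then release the edges from their slopes one at a time, while all other constraints are kept.
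Edges that have length zero when they are released form the third layer.

\begin{proof}
 We write $x=X(y)$, let $A$ be the linear part of $X$, and use the maximum norm.
 In this proof, an edge $uv$ is always written with the parent $u$ first.

 \medskip
 \noindent
 \textbf{Slacks and Lifts.}\;
 For a small $\eps>0$, fixed below, define $b\colon\R^V\to\R^V$ by
 \[
  b_r(y)=y_r \quad\text{and}\quad b_v(y)=y_v-y_u-\eps\,|x_v-x_u|
 \]
 for roots $r$ and edges $uv$.
 We call $b_v(y)$ the \emph{slack} of $uv$.
 Write $b(y)=By-\eps g(y)$, where $g$ collects the absolute values and $B$ is the invertible linear map with $(By)_r=y_r$ and $(By)_v=y_v-y_u$.
 The map $g$ has Lipschitz constant at most $2\|A\|$.
 Put $\kappa=2\eps\|A\|\,\|B^{-1}\|$ and assume $\kappa<1$.
 For each $\beta\in\R^V$ the map $y\mapsto B^{-1}(\beta+\eps g(y))$ is a contraction, and its fixed point satisfies $b(y)=\beta$.
 Thus $b$ is surjective.

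 Now fix $y$ and a set $U\subseteq V$.
 Each coordinate of $g$ is the absolute value of an affine function.
 Hence for every $d\in\R^V$ we have $g(y+td)=g(y)+t\,g'(d)$ for all small $t\geq0$, where the one-sided derivative $g'$ satisfies $g'(0)=0$ and again has Lipschitz constant at most $2\|A\|$.
 Let $d$ be the fixed point of the contraction $d\mapsto\one_U+\eps B^{-1}g'(d)$.
 Then $\|d-\one_U\|\leq\kappa\|d\|$, and so
 \begin{equation}
  \|d-\one_U\|\leq\frac{\kappa}{1-\kappa}
  \qquad\text{and}\qquad
  b(y+td)=b(y)+tB\one_U \label{eq:lift}
 \end{equation}
 for all small $t\geq0$.
 To \emph{lift $U$} means to replace $y$ by $y+td$ for a sufficiently small $t>0$.
 By~\eqref{eq:lift}, this changes the slack of each edge $uv$ by exactly $t(\one_U(v)-\one_U(u))$.
 During the lift, each vertex $v$ moves with the constant velocity $((Ad)_v,d_v)$.

 Consider the three linear functions $h^0(\xi,\eta)=\eta$, $h^+(\xi,\eta)=\eta-\eps\xi$, and $h^-(\xi,\eta)=\eta+\eps\xi$ on the plane.
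 By~\eqref{eq:lift}, $d$ tends to $\one_U$ as $\eps\to0$, uniformly in $y$.
 We can therefore fix $\eps$ so that every lift has the following properties.
 \begin{enumerate}[label=(L\arabic*),leftmargin=2.8em]
  \item\label{L1} At each vertex $v$, each of $h^0,h^+,h^-$ changes at a rate within $1/10$ of $\one_U(v)$.
  \item\label{L2} If $U=\{z,w\}$ for an edge $zw$ satisfying~\eqref{eq:turn}, and $q\notin U$, then the velocities of $z$, $w$, and $q$ are three non-collinear points of $\R^2$.
 \end{enumerate}
 Indeed, for $d=\one_U$ the velocities of $z$ and $w$ in~\ref{L2} are distinct points at height $1$, while the velocity of $q$ has height $0$.

 \medskip
 \noindent
 \textbf{Good States.}\;
 Suppose that all slacks are non-negative.
 An edge is \emph{tight} if its slack is zero and \emph{loose} otherwise.
 Note that $y_u\leq y_v$ for each edge $uv$, with equality only if $uv$ is tight and has length zero.
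 A \emph{piece} is a connected component of the spanning subgraph of tight edges, and it is \emph{trivial} if it is a single vertex.
 The \emph{base} of a piece is its vertex closest to the root in $F$.

 A \emph{state} consists of a vector $y$ with non-negative slacks and the prescribed order of the roots, together with one color from $\{+,-,0\}$ for each loose edge.
 Color $0$ is allowed only for edges that satisfy~\eqref{eq:turn}.
 A tight edge $uv$ has color $+$ if $x_v\geq x_u$ and color $-$ if $x_v\leq x_u$, so it has both colors if its length is zero.
 The function $h^+$ is constant on each tight edge of color $+$, and likewise for $h^-$.

 Two edges $uv$ and $qw$ are \emph{rivals} if $u\neq q$ and neither of $v,w$ is an ancestor of the other.
 A state is \emph{good} if
 \begin{equation}
  \text{rivals with a common color are disjoint unless both are tight.} \label{eq:good}
 \end{equation}
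 Since $b$ is surjective, there is a state in which all edges are tight, and this state is good.
 Our goal is a good state in which all edges are loose.
 In such a state each color class is separated.
 Indeed, let $uv$ and $qw$ have the same color and no common vertex.
 If they are rivals, they are disjoint by~\eqref{eq:good}.
 If not, then without loss of generality $v$ is a proper ancestor of $q$, and $y_u<y_v<y_q<y_w$.

 We always choose $t$ so small that a lift keeps loose edges loose, disjoint edges and vertices disjoint, and non-collinear triples non-collinear, and that it preserves all strict inequalities between values of $x$, $h^0$, $h^+$, or $h^-$ at vertices.
 In particular, a tight edge never gains a color.
 So lifting a union of pieces turns a good state into a good state with the same tight edges.
 By finitely many such lifts we can make a good state \emph{generic}, meaning that
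 \begin{enumerate}[label=(G\arabic*),leftmargin=2.8em]
  \item\label{G1} vertices in different pieces differ in each of $h^0$, $h^+$, and $h^-$, and
  \item\label{G2} if $zw$ has color $0$ and both $z$ and $w$ are trivial pieces, then no third vertex $q$ is collinear with $z$ and $w$.
 \end{enumerate}
 A pair of vertices violating~\ref{G1} is repaired by lifting the piece of one of them, by~\ref{L1}.
 A triple violating~\ref{G2} is repaired by lifting $\{z,w\}$.
 To see this, note that the signed area of the triangle $zwq$ is a polynomial in $t$ whose coefficient of $t^2$ is the signed area of the three velocities.
 This coefficient is non-zero by~\ref{L2}, so the area is non-zero for all small $t>0$.

 \medskip
 \noindent
 \textbf{Releasing Edges.}\;
 To \emph{release} a tight edge $uv$ means to lift the set of all descendants of $v$.
 This makes $uv$ loose and changes no other slack.
 Afterwards, condition~\eqref{eq:good} needs to be checked only for pairs that contain $uv$.

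 We proceed in rounds.
 Each round starts with a good state in which
 \begin{equation}
  \text{the parent end of every loose edge is a trivial piece.} \label{eq:round}
 \end{equation}
 This holds initially.
 If a tight edge is left, make the state generic and let $c$ be the highest base of a non-trivial piece.
 In this round we release all tight edges at $c$.
 After that $c$ is a trivial piece, so~\eqref{eq:round} holds again.

 \begin{claim}
  The vertex $c$ lies on no edge $zw$ of color $0$ with $c\notin\{z,w\}$.
 \end{claim}
 By~\eqref{eq:round}, $z$ is a trivial piece.
 If $w$ is a trivial piece too, then~\ref{G2} applies.
 Otherwise $w$ is the base of a non-trivial piece, and $y_z<y_w<y_c$ by~\ref{G1} and the choice of $c$.
 This proves the claim.
 It remains true throughout the round, since all lifts are small and all newly colored edges are incident to $c$.

 \smallskip
 \emph{Edges of length zero.}
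 As long as there is a tight edge $cv$ of length zero, release it and give it color $0$.
 This color is allowed: since $x_c=x_v$ before the release, $X_c-X_v$ is not a non-zero constant, so $cv$ satisfies~\eqref{eq:turn}.
 No rival of $cv$ is incident to $c$.
 By the claim, $cv$ is thus disjoint from its rivals of color $0$ before the release, and hence also after it.
 So the state remains good.

 \smallskip
 \emph{Edges of positive length.}
 From now on all tight edges at $c$ have positive length.
 As long as one is left, make the state generic, choose a tight edge $cv$ with $y_v$ minimum, and release it, keeping its color.
 Say this color is $+$, the other case being symmetric.

 Let $qw$ be a rival of $cv$ of color $+$.
 If the two edges are disjoint before the release, then they stay disjoint, so assume that they meet.
 Then $qw$ is tight by~\eqref{eq:good}.
 Hence $h^+$ has one constant value $\gamma$ on both edges, and by~\ref{G1} they belong to the same piece.
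 As $c$ is the base of this piece and $q\neq c$, there is a tight edge $cv'$ such that $q$ is a descendant of $v'$.
 This gives
 \[
  y_c<y_v\leq y_{v'}\leq y_q\leq y_w .
 \]
 So the closed half of the segment $cv$ that contains $c$ is disjoint from $qw$, and for small $t$ this is still true after the release.

 For the other half, note that none of $c,q,w$ is a descendant of $v$.
 By~\ref{L1}, after the release $h^+$ is at least $\gamma+\frac{9}{10}t$ at $v$, and within $\frac1{10}t$ of $\gamma$ at $c$, $q$, and $w$.
 Thus $h^+\geq\gamma+\frac{4}{10}t$ on the half of $cv$ that contains $v$, while $h^+\leq\gamma+\frac1{10}t$ on $qw$.
 Hence $cv$ and $qw$ are now disjoint, and the state remains good.

 \smallskip
 Every round decreases the number of tight edges, so we end with a good state in which all edges are loose.
\end{proof}

The two lemmas combine to the following statement.

\begin{proposition}\label{prop:two-forests}
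 Let $F_1$ and $F_2$ be edge-disjoint rooted forests on $V$, each with a linear order on its roots.
 Then there is a placement of $V$ in which $E(F_1)$ splits into three separated sets and $E(F_2)$ splits into four separated sets.
 Moreover, the $y$-coordinates of the roots of $F_1$ and the $x$-coordinates of the roots of $F_2$ increase strictly in the given orders.
\end{proposition}
\begin{proof}
 Apply Lemma~\ref{lem:stars} with increasing numbers $a_r$ to get a map $X$.
 Apply Lemma~\ref{lem:forest} to $F_1$ and $X$ to get a vector $y$.
 The conclusion of Lemma~\ref{lem:forest} holds in a neighborhood of $y$, so we may move $y$ off the hyperplanes in Lemma~\ref{lem:stars}(ii).
\end{proof}

If $\arb(G)\leq2$, we partition $G$ into two spanning forests and choose their roots and orders arbitrarily.
Proposition~\ref{prop:two-forests} yields seven separated forests, which proves Theorem~\ref{thm:arboricity}.

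\section{The Density Threshold}
\label{sec:density}

We begin with Theorem~\ref{thm:mad}.
Hakimi~\cite{Hak-65} proved that a graph has an orientation with all out-degrees at most $k$ if and only if $|E(H)|\leq k|V(H)|$ for all its subgraphs $H$.
So a graph $G$ with $\mad(G)\leq4$ splits into two spanning subgraphs $G_1,G_2$ that can be oriented with out-degrees at most $1$.
Each component of $G_i$ contains at most one cycle.
Deleting all edges on these cycles leaves a forest $F_i$, each tree of which contains at most one vertex that lies on a cycle of $G_i$.
Root the tree at this vertex if there is one, and arbitrarily otherwise.
Order the roots of $F_i$ so that the vertices $c_1,\ldots,c_m$ of each cycle appear consecutively and in their order along the cycle.

Proposition~\ref{prop:two-forests} gives a placement in which $F_1\cup F_2$ splits into seven separated sets.
The cycles of $G_1$ lie in pairwise disjoint horizontal strips, and $y$ increases strictly along each path $c_1\cdots c_m$.
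Hence these paths together form one separated set, and the closing edges $c_1c_m$ form another.
The same holds for $G_2$ with vertical strips.
We get $7+2+2=11$ separated forests, which proves Theorem~\ref{thm:mad}.

\medskip

The rest of this section proves Theorem~\ref{thm:lower}.
Fix $k$ and an integer $m\geq2/\delta$.
Let $T$ be the tree that consists of a path $a_0w_1\cdots w_ma_{m+1}$ and a further leaf $a_j$ adjacent to $w_j$ for $j=1,\ldots,m$.
We call $0,\ldots,m+1$ the \emph{indices}.
For an ordered set $I$, define a graph $G(I)$ as follows.
For each tuple $\tau=(\tau_0,\ldots,\tau_{m+1})\in I^{m+2}$ take a copy of $T$, in which $p(\tau)$ denotes the copy of $p\in V(T)$.
Then identify the leaves $a_j(\tau)$ and $a_j(\tau')$ whenever $\tau_j=\tau'_j$.
For $m=1$ this is a partite version of Eppstein's graph~\cite{Epp-04}, and like his proof, ours begins with Ramsey's theorem.

Let $H$ be a finite subgraph of $G(I)$.
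In one copy of $T$, a maximal run of $\ell$ consecutive vertices $w_j$ that belong to $H$ is incident to at most $2\ell$ edges of $H$ if $\ell<m$, and to at most $2m+1$ edges if $\ell=m$.
Every edge of $H$ is incident to such a run, and so
\[
 \mad(G(I))\leq 2\,(2+1/m)\leq4+\delta \qquad\text{for every finite } I.
\]
Assume for a contradiction that every $G(\{1,\ldots,N\})$ has a straight-line drawing without $k$ pairwise crossing edges.
After a rotation, the vertices have distinct $x$-coordinates.

The \emph{pattern} of a sequence of tuples records, for each index $j$, how their $j$-th entries compare.
A drawing of $G(I)$ is \emph{homogeneous} if the orientation of any three vertices $p(\tau),p'(\tau'),p''(\tau'')$ and the $x$-order of any two vertices $p(\tau),p'(\tau')$ depend only on the vertices of $T$ involved and on the pattern of the tuples.
To avoid keeping track of sizes, we pass to a limit by the standard construction of indiscernibles~\cite{EM-56}.

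\begin{lemma}\label{lem:homogeneous}
 Under the above assumption, there are an ordered field $K$ and a homogeneous straight-line drawing of $G(\Q)$ in $K^2$ with distinct $x$-coordinates and without $k$ pairwise crossing edges.
\end{lemma}
\begin{proof}
 Introduce two constants for the coordinates of each vertex of $G(\Q)$.
 The required properties then form a set of first-order sentences in the language of ordered fields.
 By the compactness theorem it suffices to satisfy any finitely many of them, and these mention only vertices of $G(J)$ for some finite $J\subseteq\Q$.

 The product Ramsey theorem~\cite{GRS-90} states that for fixed sizes $s_j$, a fixed number of colors, and $N$ large, every coloring of the sequences $(S_0,\ldots,S_{m+1})$ with $S_j\subseteq\{1,\ldots,N\}$ and $|S_j|=s_j$ admits sets $I_j$ of size $|J|$ such that all sequences with $S_j\subseteq I_j$ have the same color.
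 Apply it to the drawing of $G(\{1,\ldots,N\})$ repeatedly, once for each pattern of two or three tuples, with the $x$-orders and orientations as colors.
 Identifying each resulting $I_j$ with $J$ in increasing order gives a drawing of $G(J)$ in $\R^2$ with all required properties.
\end{proof}

We fix such a drawing.
The geometric arguments below use only linear inequalities and hold over every ordered field.
First observe that no two copies of the same edge of $T$ cross.
Indeed, if the copies for $\tau$ and $\tau'$ crossed, then by homogeneity the copies for $\tau+\ell(\tau'-\tau)$ with $\ell=0,\ldots,k-1$ would cross pairwise.

An index $i$ \emph{leads} an order on $\Q^{m+2}$ if $\tau_i<\tau'_i$ always implies that $\tau$ precedes $\tau'$, or always implies that $\tau'$ precedes $\tau$.
The next fact is known, see~\cite{FG-93}, and we include its short proof.

\begin{lemma}\label{lem:leading}
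 A linear order on $\Q^{m+2}$ in which comparisons depend only on patterns has a leading index.
\end{lemma}
\begin{proof}
 After reversing some coordinates, increasing any single entry of a tuple yields a larger tuple.
 Say that $i$ \emph{beats} $j$ if increasing entry $i$ while decreasing entry $j$ yields a larger tuple.
 Of any two indices, exactly one beats the other.
 This relation is transitive, as one sees by composing two such moves whose changes at the middle index cancel.
 So some index $i$ beats all others.
 If $\tau_i<\tau'_i$, we can pass from $\tau$ to $\tau'$ by steps that increase entry $i$ and change at most one further entry.
 Each step yields a larger tuple, so $i$ is leading.
\end{proof}

We say that an index $i$ \emph{splits} a vertex $p$ of $T$ if for every finite $S\subseteq\Q^{m+2}$ some line strictly separates $\{p(\tau)\mid\tau\in S,\ \tau_i<0\}$ from $\{p(\tau)\mid\tau\in S,\ \tau_i>0\}$.
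Since $a_j(\tau)$ depends only on $\tau_j$, no index other than $j$ splits $a_j$.

\begin{lemma}\label{lem:split}
 Every vertex of $T$ is split by at most two indices, and for every edge $pq$ of $T$ some index splits both $p$ and $q$.
\end{lemma}
\begin{proof}
 Suppose that three indices split $p$, and let $S$ consist of the eight tuples with entries $\pm1$ at these indices and $0$ elsewhere.
 We obtain three affine functions on $K^2$ that attain all eight sign vectors.
 But some non-trivial linear combination of them is a non-positive constant, which excludes any sign vector that agrees with the signs of the non-zero coefficients.

 For the second part, assume that $p(\tau)$ is to the left of $q(\tau)$ for all $\tau$.
 The $x$-order of the points $p(\tau)$ has a leading index $i$.
 This follows from Lemma~\ref{lem:leading} if $p$ is not a leaf, and directly from homogeneity if $p$ is a leaf.
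 Vertical lines show that $i$ splits $p$.
 In the same way, the $x$-order of the points $q(\tau)$ has a leading index $j$, which splits $q$.
 If $i=j$ we are done, so let $i\neq j$.

 Given $\tau$ and $\tau'$, we can choose the entries $\sigma_i$ and $\sigma_j$ of a tuple $\sigma$ so that $p(\tau),p(\sigma),q(\sigma),q(\tau')$ appear in this order from left to right.
 Thus every copy of $p$ is to the left of every copy of $q$, and any finitely many copies of $pq$ meet a common vertical line in their interiors.
 As these copies do not cross, their order along such lines defines a linear order on $\Q^{m+2}$.
 Its comparisons are determined by orientations and $x$-orders, so by Lemma~\ref{lem:leading} it has a leading index $\ell$.

 We claim that $\ell$ splits $p$.
 This is clear if $\ell=i$.
 Otherwise, given $S$, choose $\sigma$ with $\sigma_\ell=0$ and with $\sigma_i$ such that $p(\sigma)$ is to the left of all $p(\tau)$ with $\tau\in S$.
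 For these $\tau$, the point $p(\tau)$ lies in the $x$-range of the edge $p(\sigma)q(\sigma)$.
 It is strictly below this edge if $\tau$ precedes $\sigma$ in the vertical order, and strictly above it otherwise.
 Since $\ell$ is leading, the line through $p(\sigma)$ and $q(\sigma)$ is the desired separator.
 By symmetry $\ell$ also splits $q$.
\end{proof}

Put $w_0=a_0$.
We show by induction that for $j=0,\ldots,m$ only indices in $\{0,\ldots,j\}$ split $w_j$.
This holds for $j=0$.
For $j\geq1$, Lemma~\ref{lem:split} applied to the edges $a_jw_j$ and $w_{j-1}w_j$ shows that $w_j$ is split by $j$ and by an index smaller than $j$, and thus by no further index.
However, the edge $w_ma_{m+1}$ forces the index $m+1$ to split $w_m$.
This contradiction proves Theorem~\ref{thm:lower}.

\section{Conclusions and Open Problems}
\label{sec:conclusions}

Partitions into star forests bound the union page number at every density~\cite{MU-19}.
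We have seen that they also lead to geometric embeddings with a constant number of layers up to maximum average degree $4$, and that no such bound exists beyond this value.
Some quantitative questions remain.

\begin{itemize}
 \item The lower bound of Jain et al.~\cite{JRRS-23} and Theorem~\ref{thm:arboricity} give
 \[
  3\leq\max_{\arb(G)\leq2}\gt(G)\leq7 .
 \]
 What is the exact value?
 In particular, do four layers suffice, as they do for $2$-degenerate graphs?

 \item Our proof of Theorem~\ref{thm:mad} spends four layers on cycles alone.
 Is the largest geometric thickness among graphs with $\mad(G)\leq4$ any larger than among graphs with $\arb(G)\leq2$?

 \item The proof of Lemma~\ref{lem:forest} uses a long sequence of ever smaller perturbations.
 Does every graph of arboricity $2$ have a geometric embedding with $O(1)$ layers on a grid of polynomial size?
\end{itemize}

\end{document}
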